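\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,palatino}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\codim}{codim}

\title{The Optimal Trickle-Down Theorem for Path Complexes\\
via Dobrushin's Dusting Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(X,\mu)$ be a connected $d$-partite top-link path complex. Leake,
Lindberg and Oveis Gharan proved that if the links of co-dimension $2$ have
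second eigenvalue at most $1/2$, then so do all links. We give a short,
self-contained proof that uses neither Lorentzian polynomials nor Bochner
operators and their Schur complements. One application of Cauchy--Schwarz
shows that resampling a vertex passes at most half of a function's dependence
on that vertex to each of the two neighboring parts. Consequently a
tent-shaped weighted sum of these dependences never increases, and the theorem
follows from the area of the tent. Two other choices of weights recover the
spectral gap of the down-up walk and the trickle-down bound below the
threshold $1/2$.
\end{abstract}

\section{Introduction}

A finite simplicial complex $X$ is {\bf $d$-partite} if its vertices are split
into parts $T_1,\dots,T_d$ and each maximal face, or {\bf facet}, has exactly
one vertex in each part. We write a facet as $\sigma=(\sigma_1,\dots,\sigma_d)$
with $\sigma_k\in T_k$, and we fix a probability distribution $\mu$ that gives
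every facet positive mass. A face $\tau$ has co-dimension
$\codim(\tau)=d-|\tau|$. Its {\bf link} $X_\tau$ consists of the sets
$\omega\setminus\tau$ with $\tau\subseteq\omega\in X$, and it carries the
distribution $\mu_\tau$ obtained by conditioning on $\tau\subseteq\sigma$.

When $\codim(\tau)\geq2$, give each edge $\{F,G\}$ of $X_\tau$ the weight
$\Prob_{\mu_\tau}[F,G\in\sigma]$, and let $P_\tau$ be the random walk matrix of
the resulting graph, the {\bf 1-skeleton} of $X_\tau$. The complex is
{\bf connected} if all of these graphs are connected.

\begin{definition}[Spectral Expanders]
$(X,\mu)$ is a {\bf $c$-top-link spectral expander} if
$\lambda_2(P_\tau)\leq c$ whenever $\codim(\tau)=2$. It is a
{\bf $c$-local spectral expander} if the same bound holds whenever
$\codim(\tau)\geq2$.
\end{definition}

Trickle-down theorems deduce the second property from the first. For general
connected complexes, Oppenheim \cite{Opp18} does so when $c$ is below roughly
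$1/d$. Much more is true when only consecutive parts interact.

\begin{definition}[Top-Link Path Complexes]
$(X,\mu)$ is a {\bf top-link path complex} if, for every face $\tau$ of
co-dimension $2$ that misses two parts $T_k,T_l$ with $|k-l|\geq2$, the
vertices $\sigma_k$ and $\sigma_l$ are independent under $\mu_\tau$.
\end{definition}

This class contains all path complexes in the sense of \cite{LLO25}, such as
the flags of a ranked lattice with the uniform distribution. Abdolazimi and
Oveis Gharan \cite{AO23} showed that here a small absolute constant $c$
suffices. Leake, Lindberg and Oveis Gharan then found the exact threshold.

\begin{theorem}[Trickle-down for Path Complexes, \cite{LLO25}]\label{thm:main}
Every connected $d$-partite top-link path complex that is a $1/2$-top-link
spectral expander is a $1/2$-local spectral expander.
\end{theorem}

They also showed that under any top-link bound larger than $1/2$, the
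eigenvalue $\lambda_2(P_\varnothing)$ can tend to $1$ as $d$ grows. Our
contribution is a new and simpler proof of Theorem~\ref{thm:main}.

\subsection{Sampling, and Expansion Below $1/2$}

Two companion results of \cite{LLO25} follow from the same argument with a few
more lines. The {\bf down-up walk} $P^\vee_d$ moves between facets by choosing
$k\in[d]$ uniformly and resampling $\sigma_k$ given the other vertices.

\begin{theorem}[\cite{LLO25,GZ26,CL26}]\label{thm:gap}
Under the hypotheses of Theorem~\ref{thm:main}, the spectral gap of $P^\vee_d$
is at least $\frac1d\bigl(1-\cos\frac{\pi}{d+1}\bigr)\geq\frac{4}{d(d+1)^2}$.
\end{theorem}

The second bound is from \cite{LLO25}, and the first is a special case of
\cite{GZ26,CL26}.

\begin{theorem}[\cite{LLO25}]\label{thm:s}
Let $s>1$, and let $(X,\mu)$ be a connected top-link path complex that is a
$\frac{1}{s+s^{-1}}$-top-link spectral expander. Then every face $\tau$ of
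co-dimension $r\geq2$ satisfies\footnote{This is the bound reached in the
proof in \cite{LLO25}. In the version we consulted, the formula in the
statement is smaller by a factor $s$, which is dropped in a final
simplification.}
\[
\lambda_2(P_\tau)\leq\frac{2}{(r-1)(s-1)}\cdot
\frac{s^{(r+1)/2}-s}{s^{(r+1)/2}+1}.
\]
\end{theorem}

\subsection{Discussion}

\paragraph{Earlier proofs.}
The proof of Theorem~\ref{thm:main} in \cite{LLO25} attaches a polynomial and a
cone to every link, and uses the theory of Br\"and\'en and Leake \cite{BL23} to
show that the polynomials are Lorentzian on the cones. Mixed derivatives then
bound the maximal correlation of $\sigma_i$ and $\sigma_j$ by
\begin{equation}\label{eq:pair}
\sqrt{\frac{i(d+1-j)}{j(d+1-i)}}\qquad(i<j),
\end{equation}
and a further lemma assembles these bounds into one for
$\lambda_2(P_\varnothing)$. Leake and Oveis Gharan \cite{LO25} extended the
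polynomial method to general partite complexes and derived
Theorem~\ref{thm:main} again.

Guo and Zhang \cite{GZ26} and Chen and Liu \cite{CL26} gave very short proofs
of trickle-down theorems by the Bochner method. On a path, their result yields
Theorem~\ref{thm:gap}, but the resulting bound on $\lambda_2(P_\varnothing)$ is
only $1-\Theta(1/d)$. Leake and Li \cite{LL26} strengthened the method enough to
recover \eqref{eq:pair}. They build a block ``Bochner operator'' from a
three-term complex of Hilbert spaces, express the variance through its inverse,
and compare its Schur complements with those of a scalar matrix. Their theorem,
which is far more general than what is needed here, followed by the assembly
step of \cite{LLO25}, is the simplest earlier route to Theorem~\ref{thm:main}
that we know.

\paragraph{The present proof.}
We measure how much a function $f$ on facets depends on $\sigma_k$ by a
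seminorm $\delta_k(f)$, thought of as the amount of dust at position $k$.
Resampling $\sigma_l$ cleans position $l$, and Lemma~\ref{lem:dusting} says
that at most half of its dust lands on each neighbor. Conditioning on
$\sigma_i$ amounts to cleaning all the other positions over and over. If every
position starts with at most one unit of dust, then at most $(d+1)/2$ units end
up at $i$. Applied to an eigenfunction of $P_\varnothing$, this reads
$1+(d-1)\lambda_2\leq(d+1)/2$, which is the theorem.

The saving comes from staying with the seminorms $\delta_k$ throughout. In an
eigenvalue equation the same seminorm appears on both sides and cancels, so it
never has to be compared with a variance. Thus we need no operator inverse, no
Schur complement and no pairwise bound such as \eqref{eq:pair}, and there is no
assembly step.

\paragraph{Sources of the ideas.}
The dusting scheme is Dobrushin's \cite{Dob68} (see also \cite{Fol82}), where
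$\delta_k$ is an oscillation and influences are total variation distances.
Analogous inequalities for gradients are used by Stroock and Zegarlinski
\cite{SZ92}. Dobrushin's condition is known to give a spectral gap \cite{Wu06}
and spectral independence \cite{Liu21,BCC22}. A top-link eigenvalue bound does
not give a comparable bound in total variation, so what we supply is an $L^2$
dusting lemma whose coefficient is exactly the top-link eigenvalue. Its closest
relative is the two-site inequality
$\ip{L_kf}{L_lf}\geq-c\,\delta_k(f)\delta_l(f)$ of \cite{GZ26,CL26}, in the
notation of Section~\ref{sec:prelim}. Both are statements about the angle
between two subspaces, a viewpoint developed by Kassabov \cite{Kas11}. The tent
weights and their sum already occur in \cite{LLO25}, and are identified as
hitting probabilities in \cite{LO25}. Lifting an eigenfunction to a sum over the
vertices of a facet is standard (see, e.g., \cite{CL26}), and the sine weights
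of Section~\ref{sec:other} go back to Wilson \cite{Wil04}. No result from these
papers is used in our proofs.

\subsection{Organization}
Section~\ref{sec:prelim} restates the hypotheses in terms of conditional
expectations. We prove the dusting lemma in Section~\ref{sec:dusting} and
Theorem~\ref{thm:main} in Section~\ref{sec:main}. Section~\ref{sec:other}, which
is not needed for the main theorem, proves Theorems~\ref{thm:gap}
and~\ref{thm:s}.

\section{Preliminaries}\label{sec:prelim}

From now on $d\geq2$, and $(X,\mu)$ is a connected $d$-partite top-link path
complex that is a $c$-top-link spectral expander, with $0\leq c\leq1/2$. For
$k\neq l$ put $c_{kl}=c$ if $|k-l|=1$, and $c_{kl}=0$ otherwise.

\subsection{Notation}
Functions on facets have the inner product $\ip fg=\E_\mu[fg]$ and the
corresponding norm. For distinct $k,l\in[d]$ define
\[
E_kf=\E[f\mid\sigma_j:j\neq k],\qquad
E_{kl}f=\E[f\mid\sigma_j:j\neq k,l],\qquad L_k=I-E_k .
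\]
These are orthogonal projections, and $E_kE_{kl}=E_{kl}E_k=E_{kl}$. Let
\[
\delta_k(f)=\norm{L_kf}.
\]
This is a seminorm, and it vanishes exactly when $f$ does not depend on
$\sigma_k$.

The stationary distribution of $P_\varnothing$ is the law of a uniformly chosen
vertex of $\sigma\sim\mu$. For a function $\varphi$ on vertices and $F\in T_i$,
the definition of the edge weights gives
\begin{equation}\label{eq:walk}
(P_\varnothing\varphi)(F)=\frac1{d-1}\sum_{k\neq i}
\E[\varphi(\sigma_k)\mid\sigma_i=F].
\end{equation}

\subsection{Connectivity and Top Links}
Both facts below are standard, and we prove them for completeness.

\begin{fact}\label{fact:conn}
Any two facets containing a face $\tau$ are joined by a sequence of facets
containing $\tau$ in which each step changes one vertex. In particular, if
$\delta_k(f)=0$ for all $k$, then $f$ is constant.
\end{fact}
\begin{proof}
The claim is clear if $\codim(\tau)\leq1$. Otherwise, by induction on the
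co-dimension, for each vertex $F$ of $X_\tau$ the facets containing
$\tau\cup\{F\}$ all lie in one class of mutually joined facets. Adjacent
vertices of $X_\tau$ share a facet, so they give the same class. As the
1-skeleton of $X_\tau$ is connected, there is only one class. For the last
assertion take $\tau=\varnothing$.
\end{proof}

\begin{fact}\label{fact:top}
If $k\neq l$, $E_lu=u$ and $E_{kl}u=0$, then $\norm{E_ku}\leq c_{kl}\norm u$.
\end{fact}
\begin{proof}
By averaging squared norms, it suffices to prove this under $\mu_\tau$ for each
face $\tau$ that misses exactly $T_k$ and $T_l$. There $u$ is a mean-zero
function of $\sigma_k$, and $v=E_ku=\E[u\mid\sigma_l]$ is a mean-zero function
of $\sigma_l$. If $|k-l|\geq2$, then $v=0$ by independence. If $|k-l|=1$ and
$v\neq0$, consider the function on the vertices of $X_\tau$ that equals
$u/\norm u$ on $T_k$ and $v/\norm v$ on $T_l$. It has stationary mean zero, and
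its Rayleigh quotient for $P_\tau$ is
$\ip uv/(\norm u\norm v)=\norm v/\norm u$. Hence
$\norm v/\norm u\leq\lambda_2(P_\tau)\leq c$.
\end{proof}

\section{A Dusting Lemma in $L^2$}\label{sec:dusting}

In this section we bound the effect of resampling one vertex on each
$\delta_k$.

\begin{lemma}[Dusting Lemma]\label{lem:dusting}
For every function $f$ and all $k\neq l$,
\[
\delta_k(E_lf)\leq\delta_k(f)+c_{kl}\,\delta_l(f).
\]
\end{lemma}
\begin{proof}
Let $u=E_lf-E_{kl}f$, let $w=L_ku=L_kE_lf$, and let $t=1-c_{kl}^2$. We must
bound $\norm w=\delta_k(E_lf)$. By Fact~\ref{fact:top},
\[
\ip wu=\norm w^2=\norm u^2-\norm{E_ku}^2\geq t\norm u^2 .
\]
So $w$ is close to a multiple of $u$:
\begin{equation}\label{eq:close}
\norm{w-tu}^2=(1-2t)\norm w^2+t^2\norm u^2\leq(1-t)\norm w^2
=c_{kl}^2\norm w^2 .
\end{equation}
Now $w=L_kf-L_kL_lf$ and $L_kw=w$. Also $u$ is orthogonal to $L_lf$, because
$E_lu=u$. Therefore
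\[
\norm w^2=\ip w{L_kf}-\ip w{L_lf}=\ip w{L_kf}-\ip{w-tu}{L_lf}
\underset{\eqref{eq:close}}{\leq}
\norm w\,\bigl(\delta_k(f)+c_{kl}\,\delta_l(f)\bigr),
\]
by Cauchy--Schwarz.
\end{proof}

Multiplying by weights, summing over $k\neq l$, and using $\delta_l(E_lf)=0$
gives the form that we will apply.

\begin{corollary}\label{cor:weights}
Let $m_1,\dots,m_d\geq0$ and $m_0=m_{d+1}=0$, and define the seminorm
$\Phi(f)=\sum_{k=1}^dm_k\,\delta_k(f)$. Then for every $f$ and every $l\in[d]$,
\[
\Phi(E_lf)\leq\Phi(f)-\bigl(m_l-c\,(m_{l-1}+m_{l+1})\bigr)\,\delta_l(f).
\]
\end{corollary}

\section{Trickle-Down for Top-Link Path Complexes}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Here $c=1/2$. Every link, with its parts in the inherited order, satisfies the
hypotheses of the theorem, since parts that are not consecutive in the link are
not consecutive in $X$. So it suffices to bound
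$\lambda=\lambda_2(P_\varnothing)$, and we may assume $\lambda>0$.

\medskip\noindent{\bf Step 1: The eigenvalue equation.}
Let $\varphi\neq0$ be an eigenfunction for $\lambda$ with stationary mean zero.
Put $f(\sigma)=\sum_k\varphi(\sigma_k)$ and $\Lambda=1+(d-1)\lambda$. By
\eqref{eq:walk},
\[
\E[f\mid\sigma_i]=\Lambda\,\varphi(\sigma_i)\qquad\text{for every }i\in[d].
\]
Thus $f$ is nonzero and has mean zero, so $M=\max_k\delta_k(f)$ is positive by
Fact~\ref{fact:conn}. Fix $i$ with $\delta_i(f)=M$. Since $f-\varphi(\sigma_i)$
does not depend on $\sigma_i$,
\begin{equation}\label{eq:eig}
\delta_i\bigl(\E[f\mid\sigma_i]\bigr)=\Lambda\,\delta_i(f)=\Lambda M .
\end{equation}

\medskip\noindent{\bf Step 2: Cleaning every position except $i$.}
Define $\Phi$ using the tent of height $1$ with its peak at $i$:
\[
m_k=\frac ki\quad(0\leq k\leq i),\qquad
m_k=\frac{d+1-k}{d+1-i}\quad(i\leq k\leq d+1).
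\]
For $l\in[d]\setminus\{i\}$ we have $m_l=\frac12(m_{l-1}+m_{l+1})$, so by
Corollary~\ref{cor:weights} the operator $E_l$ does not increase $\Phi$. As
$\Phi$ is a seminorm, neither does the average
$R=\frac1{d-1}\sum_{l\neq i}E_l$.

On the facets containing a given vertex $F\in T_i$, the operator $R$ is a Markov
chain with stationary distribution $\mu(\,\cdot\mid\sigma_i=F)$. It has positive
holding probabilities, and it is irreducible by Fact~\ref{fact:conn}. Hence
$R^nf\to\E[f\mid\sigma_i]$ as $n\to\infty$, and so
$\Phi(\E[f\mid\sigma_i])\leq\Phi(f)$. Since $m_i=1$, we conclude that
\begin{equation}\label{eq:final}
\Lambda M\underset{\eqref{eq:eig}}{\leq}\Phi\bigl(\E[f\mid\sigma_i]\bigr)
\leq\Phi(f)\leq M\sum_{k=1}^dm_k .
\end{equation}
The last sum is $\frac{i+1}2+\frac{d-i}2=\frac{d+1}2$. Dividing by $M$ gives
$1+(d-1)\lambda\leq\frac{d+1}2$, that is, $\lambda\leq\frac12$.
\end{proof}

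\section{Other Choices of Weights}\label{sec:other}

In this section we replace the tent by a sine wave, and then by its hyperbolic
analog.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $c=1/2$, $\theta=\pi/(d+1)$ and $m_k=\sin k\theta$, so that
$m_l-\frac12(m_{l-1}+m_{l+1})=(1-\cos\theta)\,m_l$. Since
$P^\vee_d=\frac1d\sum_lE_l$, averaging Corollary~\ref{cor:weights} over $l$ gives
\[
\Phi(P^\vee_df)\leq\Bigl(1-\frac{1-\cos\theta}{d}\Bigr)\Phi(f).
\]
A nonconstant eigenfunction has $\Phi(f)>0$ by Fact~\ref{fact:conn}, so its
eigenvalue is at most $1-(1-\cos\theta)/d$. Finally,
$1-\cos\theta=2\sin^2(\theta/2)\geq4/(d+1)^2$, because
$\sin x\geq2\sqrt2\,x/\pi$ on $[0,\pi/4]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:s}]
As before we may take $\tau=\varnothing$, so that $r=d$. Let $c=1/(s+s^{-1})$
and $a_k=s^k-s^{-k}$, which satisfies $a_k=c\,(a_{k-1}+a_{k+1})$. Repeat the
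proof of Theorem~\ref{thm:main} with $m_k=a_k/a_i$ for $k\leq i$ and
$m_k=a_{d+1-k}/a_{d+1-i}$ for $k\geq i$. Summing the geometric series in
\eqref{eq:final} gives
\[
(d-1)\lambda\leq\sum_{k\neq i}m_k=h(i)+h(d+1-i),
\qquad\text{where}\quad h(x)=\frac{s^x-s}{(s-1)(s^x+1)} .
\]
Since $1/(s^x+1)$ is convex for $x\geq0$, the function $h$ is concave there. So
the right-hand side is at most $2h\bigl(\frac{d+1}2\bigr)$, as claimed.
\end{proof}

\begin{thebibliography}{BCC+22}

\bibitem[AO23]{AO23}
D.~Abdolazimi and S.~Oveis Gharan.
An improved trickle-down theorem for partite complexes.
In \emph{CCC}, 2023. arXiv:2208.04486.

\bibitem[BCC+22]{BCC22}
A.~Blanca, P.~Caputo, Z.~Chen, D.~Parisi, D.~\v{S}tefankovi\v{c} and E.~Vigoda.
On mixing of Markov chains: coupling, spectral independence, and entropy
factorization.
\emph{Electron. J. Probab.} 27, 2022.

\bibitem[BL23]{BL23}
P.~Br\"and\'en and J.~Leake.
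Lorentzian polynomials on cones. Preprint, 2023.

\bibitem[CL26]{CL26}
X.~Chen and K.~Liu.
Spectral gap of down-up walks via trickle-down: a simplified and sharpened
analysis. arXiv:2609.19514, 2026.

\bibitem[Dob68]{Dob68}
R.~L. Dobrushin.
The description of a random field by means of conditional probabilities and
conditions of its regularity.
\emph{Theory Probab. Appl.} 13, 1968.

\bibitem[F\"ol82]{Fol82}
H.~F\"ollmer.
A covariance estimate for Gibbs measures.
\emph{J. Funct. Anal.} 46, 1982.

\bibitem[GZ26]{GZ26}
Guo and Zhang.
Preprint on approximating partition functions of spin systems on planar graphs,
2026. Lemmas 5 and 6, cited here as described in \cite{CL26}.

\bibitem[Kas11]{Kas11}
M.~Kassabov.
Subspace arrangements and property T.
\emph{Groups Geom. Dyn.} 5, 2011.

\bibitem[Liu21]{Liu21}
K.~Liu.
From coupling to spectral independence and blackbox comparison with the down-up
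walk. In \emph{APPROX/RANDOM}, 2021.

\bibitem[LL26]{LL26}
J.~Leake and A.~Li.
Beyond the Bochner method: optimal spectral gaps for block dynamics of spin
systems like the $O(N)$ model. arXiv:2611.05228, 2026.

\bibitem[LLO25]{LLO25}
J.~Leake, K.~Lindberg and S.~Oveis Gharan.
Optimal trickle-down theorems for path complexes via $\mathcal C$-Lorentzian
polynomials with applications to sampling and log-concave sequences.
arXiv:2503.01005, 2025.

\bibitem[LO25]{LO25}
J.~Leake and S.~Oveis Gharan.
Trickle-down theorems via $\mathcal C$-Lorentzian polynomials II: pairwise
spectral influence and improved Dobrushin's condition.
arXiv:2510.06549, 2025.

\bibitem[Opp18]{Opp18}
I.~Oppenheim.
Local spectral expansion approach to high dimensional expanders part I: descent
of spectral gaps.
\emph{Discrete Comput. Geom.} 59, 2018.

\bibitem[SZ92]{SZ92}
D.~W. Stroock and B.~Zegarlinski.
The equivalence of the logarithmic Sobolev inequality and the
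Dobrushin--Shlosman mixing condition.
\emph{Comm. Math. Phys.} 144, 1992.

\bibitem[Wil04]{Wil04}
D.~B. Wilson.
Mixing times of lozenge tiling and card shuffling Markov chains.
\emph{Ann. Appl. Probab.} 14, 2004.

\bibitem[Wu06]{Wu06}
L.~Wu.
Poincar\'e and transportation inequalities for Gibbs measures under the
Dobrushin uniqueness condition.
\emph{Ann. Probab.} 34, 2006.

\end{thebibliography}
\end{document}
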